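# Modular termination and usable rules for higher-order rewriting

Claude

*Autonomous unpublished manuscript*

**Abstract.** First-order termination proofs can be made modular because the unknown rest of a system may be replaced by two projection rules, $\mathcal C_\varepsilon$. We establish a higher-order counterpart of this principle. It covers left-linear rules that do not match on functions, with arbitrary right-hand sides and types of any order. (1) We define a *generic system* $\mathcal G$. For strictly positive data types, termination together with $\mathcal G$ is equivalent to universal computability, and is therefore preserved by unions. (2) We prove a usable rules theorem for static dependency pairs that permits applied higher-order variables. (3) We show that this theorem needs no extra constraints when used with the computability path ordering, with interpretations in the countable ordinals, or with second-order polynomial interpretations. (4) We show that no finite test can replace $\mathcal G$, and that neither restriction on left-hand sides can be dropped.

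## 1 Introduction

Term rewriting is a standard model of functional programming, and *termination* is among its central questions. For large systems one wants to answer it piece by piece. This is not possible in general: two terminating systems with disjoint signatures may have a non-terminating union [22].

In first-order rewriting the remedy is known. Let $\mathcal C_\varepsilon$ consist of $\mathsf{or}\ X\ Y\Rightarrow X$ and $\mathsf{or}\ X\ Y\Rightarrow Y$. Gramlich [11] and Ohlebusch [18] proved that termination *together with* $\mathcal C_\varepsilon$ is modular. The same idea underlies the *usable rules* technique [23,10,14] for dependency pairs (DPs) [4]. To analyse a recursive call, one orients only the rules needed to evaluate its arguments, along with $\mathcal C_\varepsilon$. Common orderings satisfy $\mathcal C_\varepsilon$ automatically.

In higher-order rewriting, this fails as soon as a function argument is called. A variable $F$ in a subterm $F\ s$ may stand for any function of the surrounding system. The static DP framework of Fuhs and Kop [9] therefore declares *all* rules usable in this case, and its authors note that this usually makes the technique inapplicable. Kop [16] discusses the resulting difficulty of splitting large higher-order termination problems.

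In this paper, we determine what must take the place of $\mathcal C_\varepsilon$. An unknown function can return unboundedly many different results, and it can call its own arguments. Countable choice accounts for the first ability and *probing rules* for the second. We show that nothing else about the surrounding system matters.

*Detailed contributions.* A *module* is a set of left-linear rules that do not match on functions. The rules surrounding it are not subject to this restriction.

- A strictly positive module terminates together with $\mathcal G$ if and only if its symbols are computable in every extension (Thm. 9). This property is preserved by unions of modules that agree on shared symbols (Cor. 10).
- In a static DP proof, the non-usable rules may be replaced by choice rules, even when higher-order variables are applied (Thm. 15). Several standard classes of orderings satisfy the choice rules automatically (Thm. 16).
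- $\mathcal C_\varepsilon$ does not suffice, even for finite orthogonal second-order systems (Ex. 18). Termination with $\mathcal G$ is $\Pi^1_1$-hard (Thm. 19). Modularity fails if matching under binders or repeated variables are allowed (Ex. 20).

The results are theoretical; we have not implemented them.

*Related Work.* Appel, van Oostrom and Simonsen [2] show that most first-order modularity results fail for higher-order rewriting, and recover some for applicative systems under linearity constraints. Jouannaud and Okada [15] combine a non-duplicating first-order system with rules following the General Schema. Hamana [13] combines a second-order system that terminates with projections and a system following that schema; the right-hand sides of the former must be patterns. Our modularity theorem prescribes neither the form of right-hand sides nor a proof method for either part.

Higher-order usable rules appear in [21,17,9], where applied higher-order variables block the technique. Refinements based on argument filterings [1,16], and for innermost rewriting [7], can discard such a subterm when the ordering ignores it. We also handle subterms on which the ordering depends.

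*Universal computability* is due to Guo, Hagens, Kop and Vale [12], who give sufficient criteria for it in a $\lambda$-free setting. We adapt the notion and characterise it exactly.

Several ingredients come from earlier work. Replacing foreign subterms by a choice among their reducts is the idea of [11,18]. Our computability predicate is that of [9], which builds on [5]. Our lazy reductions are a form of standardisation, close to the formative reductions of [9]. The probing rules resemble the strictness conditions of [19]. The connection between countable choice, ordinals and $\Pi^1_1$ is classical [3].

*Organisation of the paper.* § 2 recalls higher-order rewriting and computability, and § 3 defines modules. § 4 treats modularity and § 5 usable rules. § 6 shows the limits of both results, and § 7 concludes. Every proof that is only sketched in the text is given in full in the appendix.

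## 2 Preliminaries

### 2.1 Higher-order rewriting using AFSMs

We use the *Algebraic Functional Systems with Meta-variables* (AFSMs) of [9]. Simple types are built from a fixed countable set of *sorts*, or *base types*, written $\iota,\kappa$. *Terms* are well-typed expressions built from variables and function symbols by application and abstraction.

*Meta-terms* may also contain $Z\langle s_1,\dots,s_k\rangle$, where $Z$ is a meta-variable of arity $k$. For $k=0$ we write $Z$. Under a substitution $\gamma$, this meta-term becomes $\gamma(Z)$ applied to $s_1\gamma,\dots,s_k\gamma$, with up to $k$ leading $\beta$-redexes contracted. We write $\mathit{FMV}(s)$ for the set of meta-variables of $s$. A meta-term is *closed* if it has no free variables; it may contain meta-variables.

A *rule* $\ell\Rightarrow r$ consists of closed meta-terms of the same type, with $\mathit{FMV}(r)\subseteq\mathit{FMV}(\ell)$. Here $\ell=\mathsf f\ \ell_1\cdots\ell_n$ is a higher-order pattern, and we call this a rule *for* $\mathsf f$. A symbol with a rule is *defined*; the others are *constructors*. For a set of rules $\mathcal R$, the relation $\Rightarrow_{\mathcal R}$ is the least monotonic relation containing $\beta$-reduction and all instances of the rules. Signatures, sets of variables and sets of rules are countable, and may be infinite.

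We write $\rhd$ for the proper subterm relation and use three standard facts:

- $\Rightarrow\cup\rhd$ is well-founded on terminating terms.
- If $(\lambda x.u)\ v\ \vec w\Rightarrow^*\mathsf f\ \vec t$, then $u[x:=v]\ \vec w\Rightarrow^*\mathsf f\ \vec t$.
- If $v$ and $u[x:=v]\ \vec w$ terminate, then so does $(\lambda x.u)\ v\ \vec w$.

### 2.2 Computability

Fix a quasi-ordering $\ge$ on sorts whose strict part $>$ is well-founded. For $\sigma=\sigma_1\to\dots\to\sigma_n\to\kappa$, let $\iota\ge_+\sigma$ if $\iota\ge\kappa$ and $\iota>_-\sigma_i$ for all $i$. Let $\iota>_-\sigma$ if $\iota>\kappa$ and $\iota\ge_+\sigma_i$ for all $i$.

Each symbol $\mathsf f:\sigma_1\to\dots\to\sigma_n\to\iota$ comes with a set $\mathit{Acc}(\mathsf f)\subseteq\{i\mid\iota\ge_+\sigma_i\}$ of *accessible* positions. We call $\mathsf f$ *strictly positive* if, for every $i\in\mathit{Acc}(\mathsf f)$, all sorts in the argument types of $\sigma_i$ are strictly below $\iota$.

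**Theorem 1 ([9, § 2.2 and Appendix A]).** *For every AFSM there is a set of* computable *terms with the following properties.*

- **(C1)** *$s:\sigma\to\tau$ is computable iff $s\ t$ is computable for all computable $t$.*
- **(C2)** *Variables are computable. Computable terms terminate, and their reducts are computable.*
- **(C3)** *$\lambda x.s$ is computable iff $s[x:=t]$ is computable for all computable $t$.*
- **(C4)** *A base-type term $s$ is computable iff it terminates and, whenever $s\Rightarrow^*\mathsf f\ \vec s$, all $s_i$ with $i\in\mathit{Acc}(\mathsf f)$ are computable.*
- **(C5)** *No computable base-type term starts an infinite sequence of rewrite steps and steps from $\mathsf f\ \vec s$ to a base-type term $s_i\ \vec t$, where $i\in\mathit{Acc}(\mathsf f)$ and $\vec t$ are computable.*

In [9], (C4) and (C5) form a single clause. They can be separated because a step of the second kind leads to a computable term. We fix one such set for each AFSM.

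**Definition 2 (Height).** The *heights* $\|s\|$ of computable terms are the least ordinals satisfying:

- $\|s\|>\|t\|$ if $s$ has base type and $s\Rightarrow t$;
- $\|\mathsf f\ \vec s\|>\|s_i\|$ if $\mathsf f\ \vec s$ has base type and $i\in\mathit{Acc}(\mathsf f)$;
- $\|s\|>\|s\ \vec t\|$ if $s$ has functional type, $\vec t$ are computable and $s\ \vec t$ has base type.

Heights exist by (C5). As there are countably many terms, some countable ordinal exceeds all of them.

**Lemma 3.** *Let all rules for $\mathsf f$ have base type, and let $\mathsf f\ \vec s$ be a base-type term with computable arguments. Suppose $r\gamma$ is computable whenever $\mathsf f\ \vec\ell\Rightarrow r$ is a rule and $s_i\Rightarrow^*\ell_i\gamma$ for all $i$. Then $\mathsf f\ \vec s$ is computable.*

*Proof.* A reduction from $\mathsf f\ \vec s$ either stays inside the arguments or passes through some such $r\gamma$. In both cases it is finite, and accessible arguments of the terms it reaches are computable. Apply (C4). ∎

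In particular, constructors are computable. By (C1)–(C3) and induction on terms, a term is computable if all its function symbols are. So an AFSM terminates if all its symbols are computable.

## 3 Restrictions

We restrict the left-hand sides of the rules under analysis to the kind used in functional programs.

**Definition 4 (Algebraic rules).** An *algebraic pattern* is a meta-variable of arity $0$, or a base-type meta-term $\mathsf f\ \ell_1\cdots\ell_n$ whose arguments are algebraic patterns without common meta-variables.

A meta-variable $Z$ is *accessible* in $Z$. It is accessible in $\mathsf f\ \vec\ell$ if it is accessible in some $\ell_i$ with $i\in\mathit{Acc}(\mathsf f)$.

A rule $\mathsf f\ \vec\ell\Rightarrow r$ is *algebraic* if $\mathsf f\ \vec\ell$ is an algebraic pattern and every meta-variable of $r$ is accessible in some $\ell_i$.

**Definition 5 (Modules).** A *module* $(\Sigma,\mathcal U)$ is a set $\mathcal U$ of algebraic rules over a signature $\Sigma$. It is *strictly positive* if all symbols of $\Sigma$ are.

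An *extension* is any AFSM whose signature contains $\Sigma$ and whose rules for symbols of $\Sigma$ are exactly those of $\mathcal U$. The module is *universally computable* if all symbols of $\Sigma$ are computable in every extension.

The additional rules of an extension are arbitrary. They need not be algebraic or terminating.

**Example 6 (Lazy sieve).** Let $\mathsf{cons}:\mathsf{nat}\to(\mathsf{unit}\to\mathsf{list})\to\mathsf{list}$ and $\mathsf u:\mathsf{unit}$. Put $\mathsf{list}$ above the other sorts, let $\mathit{Acc}(\mathsf{cons})=\{1,2\}$, and give the other symbols no accessible positions. The following rules form a strictly positive module.

$$
\begin{aligned}
\mathsf{filter}\ F\ \mathsf{nil}&\Rightarrow\mathsf{nil}\\
\mathsf{filter}\ F\ (\mathsf{cons}\ X\ H)&\Rightarrow\mathsf{keep}\ (F\ X)\ X\ (\mathsf{filter}\ F\ (H\ \mathsf u))\\
\mathsf{keep}\ \mathsf{true}\ X\ L&\Rightarrow\mathsf{cons}\ X\ (\lambda y.L)\\
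\mathsf{keep}\ \mathsf{false}\ X\ L&\Rightarrow L\\
\mathsf{sieve}\ G\ \mathsf{nil}&\Rightarrow\mathsf{nil}\\
\mathsf{sieve}\ G\ (\mathsf{cons}\ X\ H)&\Rightarrow\mathsf{cons}\ X\ (\lambda y.\mathsf{sieve}\ G\ (\mathsf{filter}\ (G\ X)\ (H\ \mathsf u)))
\end{aligned}
$$

*Discussion:* Modules may have overlapping rules, may match on defined symbols, and may duplicate or apply their meta-variables freely. They include $\mathsf{map}$, $\mathsf{fold}$, Gödel's T and ordinal recursion.

Some further rules can be made algebraic. A pattern $\lambda\vec x.Z\langle\vec x\rangle$ can be replaced by a meta-variable $Z'$, with $Z'\ \vec t$ for $Z\langle\vec t\rangle$ on the right. Repeated meta-variables can be renamed apart. The new rules simulate the old ones, so their termination implies that of the original system.

## 4 Modularity

### 4.1 The generic system

For all types $\sigma$, sorts $\kappa,\iota$ and countable ordinals $\alpha$, we take fresh symbols without accessible positions:

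$$\mathsf g^\alpha_\sigma:\sigma,\qquad\bot_\sigma:\sigma,\qquad\mathsf p_{\kappa,\iota}:\kappa\to\iota .$$

We write $\hat{\mathsf g}^\alpha_\sigma$ for $\lambda\vec x.\mathsf g^\alpha_\sigma\ \vec x$, where $\mathsf g^\alpha_\sigma\ \vec x$ has base type. Type subscripts are omitted when they are clear.

**Definition 7 (Generic system).** Let $\Gamma$ be a signature and $\Omega>0$ a countable ordinal. Below, all ordinals are less than $\Omega$ and all rules have base type.

The set $\mathcal C_\Omega(\Gamma)$ consists of the *choice rules*

$$
\begin{aligned}
&(1)&\mathsf g^\alpha\ X_1\cdots X_n&\Rightarrow\mathsf g^\beta_\iota&&\text{for }\beta<\alpha,\\
&(2)&\mathsf g^\alpha_\iota&\Rightarrow\ell\delta .
\end{aligned}
$$

In (2), $\ell:\iota$ is an algebraic pattern over $\Gamma$ that is not a meta-variable. The substitution $\delta$ maps each $Z$ accessible in $\ell$ to some $\hat{\mathsf g}^{\beta_Z}$ with $\beta_Z<\alpha$, and every other meta-variable to $\bot$.

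The set $\mathcal G_\Omega(\Gamma)$ adds the *probing rules*, for arbitrary $\beta_1,\dots,\beta_k$:

$$
\begin{aligned}
&(3)&\mathsf g^\alpha\ X_1\cdots X_n&\Rightarrow\mathsf p\ (X_i\ \hat{\mathsf g}^{\beta_1}\cdots\hat{\mathsf g}^{\beta_k})&&\text{for }1\le i\le n,\\
&(4)&\mathsf p\ (\mathsf f\ X_1\cdots X_n)&\Rightarrow\mathsf p\ (X_i\ \hat{\mathsf g}^{\beta_1}\cdots\hat{\mathsf g}^{\beta_k})&&\text{for }\mathsf f\in\Gamma,\ i\in\mathit{Acc}(\mathsf f).
\end{aligned}
$$

Given rules $\mathcal U$ over $\Sigma$, let $\Gamma$ consist of the symbols of $\Sigma$ that have an accessible position or occur in an argument of a left-hand side. We call $\mathcal U$ *$\mathcal G$-terminating* if $\mathcal U\cup\mathcal G_\Omega(\Gamma)$ terminates for every $\Omega$.

Thus $\mathsf g^\alpha$ may return any data of depth bounded by $\alpha$. It may also call any of its arguments and explore the result.

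**Lemma 8.** *Let $\Gamma$ be strictly positive. Consider an AFSM whose rules for the fresh symbols are those of $\mathcal G_\Omega(\Gamma)$. If the symbols of $\Gamma$ are computable, then so are the fresh symbols.*

*Proof (sketch).* Use induction on the sort ordering. Within an equivalence class of sorts, treat $\mathsf p$ by induction on height and $\mathsf g^\alpha$ by induction on $\alpha$. See Appendix B. ∎

### 4.2 The modularity theorem

**Theorem 9.** *A strictly positive module is $\mathcal G$-terminating if and only if it is universally computable.*

*Proof (sketch).* The "if" part follows from Lemma 8. For the converse, regard a term of an extension as a term of the module with opaque computable parts. Replace each part $t$ by $\hat{\mathsf g}^{\|t\|}$. The choice rules reproduce every pattern that the module can observe in $t$. If the module passes a non-computable argument to $t$, the probing rules turn this into an infinite reduction. See Appendices A and B. ∎

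Two modules are *composable* if they have the same rules for every symbol they share. This holds in particular if they share only constructors.

**Corollary 10.** *A union of countably many pairwise composable, strictly positive, $\mathcal G$-terminating modules is $\mathcal G$-terminating, and hence terminating.*

*Proof.* An extension of the union is an extension of each module. So the union is universally computable. Apply Thm. 9. ∎

*Discussion:* Suppose that $\Gamma$ consists of constructors. By Lemma 8 and Thm. 9, $\mathcal G_\Omega(\Gamma)$ is then itself a $\mathcal G$-terminating module, and it shares only constructors with $\mathcal U$. So $\mathcal U$ is $\mathcal G$-terminating *exactly* when it terminates together with every strictly positive $\mathcal G$-terminating module that shares only constructors with it. This parallels the role of $\mathcal C_\varepsilon$.

Cor. 10 does not subsume the first-order theorems. They allow repeated variables, and they need only $\mathcal C_\varepsilon$-termination.

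## 5 Usable rules

In this section, $\mathcal R$ is an AFSM whose rules have base type; [9, § 3.1] shows how $\eta$-expansion achieves this for termination proofs. We also assume that $\mathcal R$ is *accessible function passing* [9, § 3.2]. We use only the following consequence of that condition [9, Appendix B]:

- **(C6)** If $\mathsf f\ \vec\ell\Rightarrow r$ is a rule and all $\ell_i\gamma$ are computable, then $\gamma(Z)$ is computable for all $Z\in\mathit{FMV}(r)$.

For algebraic rules, (C6) follows directly from (C4). Strict positivity is not required in this section.

### 5.1 Hereditary chains

First-order usable rules rely on *minimal* chains. We need two corresponding properties. The first is that matching takes no unnecessary steps.

**Definition 11 (Lazy reduction).** In any AFSM, we define *lazy steps* $s\rightarrowtail t$ between base-type terms, and *lazy matching* $s\Downarrow(\ell,\gamma)$ for algebraic patterns $\ell$, by simultaneous induction:

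- $(\lambda x.u)\ v\ \vec w\rightarrowtail u[x:=v]\ \vec w$;
- $\mathsf f\ \vec s\rightarrowtail r\gamma$ if $\mathsf f\ \vec\ell\Rightarrow r$ is an algebraic rule and $s_i\Downarrow(\ell_i,\gamma)$ for all $i$;
- $\mathsf f\ \vec s\rightarrowtail t$ if some rule for $\mathsf f$ is not algebraic and $\mathsf f\ \vec s\Rightarrow^+t$;
- $\gamma(Z)\Downarrow(Z,\gamma)$;
- $s\Downarrow(\mathsf f\ \vec\ell,\gamma)$ if $s\rightarrowtail^*\mathsf f\ \vec s$ and $s_i\Downarrow(\ell_i,\gamma)$ for all $i$.

By induction, $s\rightarrowtail t$ implies $s\Rightarrow^+t$, and $s\Downarrow(\ell,\gamma)$ implies $s\Rightarrow^*\ell\gamma$.

We use static DPs without the meta-variable conditions of [9], padded to base type as in [12].

**Definition 12 (Pairs and chains).** Consider an occurrence of a defined symbol $\mathsf h$ in a meta-term $r$, together with all arguments $r_1,\dots,r_k$ it has there. It yields the *candidate* $\mathsf h\ r_1\cdots r_k\ \vec y$ of $r$, where $\vec y$ are fresh variables that give it base type.

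A rule $\ell\Rightarrow r$ and a candidate $c$ of $r$ yield the *dependency pair* $\ell^\sharp\Rrightarrow c^\sharp$. Here $\sharp$ marks the head symbol, and the free variables of $c$ are replaced by fresh meta-variables. The pair is *algebraic* if the rule is.

A *$(\mathcal P,\mathcal R)$-chain* is a sequence of pairs $\ell_i\Rrightarrow p_i$ from $\mathcal P$ with substitutions $\gamma_i$. The terms $p_i\gamma_i$ and $\ell_{i+1}\gamma_{i+1}$ must have the same head, and each argument of the former must reduce in $\mathcal R$ to the corresponding argument of the latter.

The second property is that no call *inside* the arguments of a chain starts an infinite chain of its own.

**Definition 13 (Hereditary chains).** The *$\gamma$-instances* of a meta-term $c$ are obtained by applying $\gamma$ and simultaneously replacing the free variables of $c$ by computable terms.

A *call* is a base-type term $\mathsf f\ \vec s$ with $\mathsf f$ defined and $\vec s$ computable. Its *successors* are the calls that are $\gamma$-instances of a candidate of $r$, for some rule $\mathsf f\ \vec\ell\Rightarrow r$ and some $\gamma$ with $s_i\Rightarrow^*\ell_i\gamma$ for all $i$. A call is *grounded* if it starts no infinite sequence of successors.

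A meta-term $u$ is *safe for* $\gamma$ if $\gamma$ maps $\mathit{FMV}(u)$ to computable terms and all $\gamma$-instances of candidates of $u$ are grounded calls.

A chain is *hereditary* if, for all $i$:

- every argument of $p_i$ is safe for $\gamma_i$;
- if pair $i+1$ is algebraic, then each argument of $p_i\gamma_i$ lazily matches the corresponding argument of $\ell_{i+1}$ with $\gamma_{i+1}$.

**Theorem 14.** *If a symbol $\mathsf f$ is not computable, then there is an infinite hereditary chain that starts with a pair for $\mathsf f$. In particular, an infinite hereditary chain exists if $\mathcal R$ is non-terminating.*

*Proof (sketch).* Grounded calls are computable. From a call that is not grounded, match lazily and pass to an innermost candidate with an instance that is not grounded. See Appendix C. ∎

So "hereditary" can serve as a flag in the DP framework. It is preserved by taking tails of chains, which is all that the dependency graph and reduction triple processors of [9] require.

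### 5.2 The usable rules processor

For a set $\mathcal P$ of pairs, let $\Sigma$ be the least set of symbols that contains

- the symbols in the arguments of right-hand sides of $\mathcal P$, and
- the symbols in right-hand sides of rules for symbols of $\Sigma$.

The *usable rules* $\mathcal U$ are the rules for symbols of $\Sigma$. This is the first-order definition: applied meta-variables contribute nothing. Let $\Gamma$ be the set of symbols in arguments of left-hand sides of $\mathcal P\cup\mathcal U$.

**Theorem 15 (Usable rules).** *Let $\mathcal P$ and $\mathcal U$ be algebraic. For every infinite hereditary $(\mathcal P,\mathcal R)$-chain, there are a countable ordinal $\Omega$ and a $(\mathcal P,\ \mathcal U\cup\mathcal C_\Omega(\Gamma))$-chain with the same sequence of pairs.*

*Proof (sketch).* We use the simulation behind Thm. 9. Safety ensures that opaque parts only receive computable arguments, so probing rules are unnecessary. See Appendix C. ∎

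The rules outside $\mathcal U$ need not be algebraic.

### 5.3 Processors based on reduction triples

A *reduction triple* $(\succsim,\succcurlyeq,\succ)$ consists of two quasi-orderings and a well-founded ordering, all closed under substitution [9]. The relation $\succsim$ is monotonic and contains $\beta$-reduction. Both $\succsim\circ\succ$ and $\succcurlyeq\circ\succ$ are contained in $\succ$.

A *weakly monotone algebra* [19] over $\mathbb N$ or $\omega_1$ interprets each sort as that set. It interprets $\sigma\to\tau$ as the set of weakly monotone functions, ordered pointwise, and each symbol as an element of its type. Comparing values under all valuations gives a reduction triple. In a *polynomial interpretation* [8], each symbol is interpreted by a closed $\lambda$-term over natural numbers, $+$ and $\cdot$.

**Theorem 16 (Reduction triple processor with usable rules).** *Let $\mathcal P=\mathcal P_1\uplus\mathcal P_2$ and its usable rules $\mathcal U$ be algebraic. Suppose a reduction triple orients $\mathcal U$ with $\succsim$, $\mathcal P_1$ with $\succ$, and $\mathcal P_2$ with $\succcurlyeq$. Suppose also that one of the following holds.*

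- *(a) The triple orients all choice rules with $\succsim$.*
- *(b) It is given by the computability path ordering (CPO) [6], possibly after an argument filtering.*
- *(c) It is given by a weakly monotone algebra over $\omega_1$.*
- *(d) It is given by a polynomial interpretation over $\mathbb N$, and the meta-variables of $\mathcal P\cup\mathcal U$ take only base-type arguments.*

*Then every infinite hereditary $(\mathcal P,\mathcal R)$-chain has a tail in $\mathcal P_2$.*

*Proof (sketch).* Case (a) follows from Thm. 15. In (b), put the $\mathsf g^\alpha$ on top of the precedence. In (c), interpret them by suprema. In (d), the inequalities remain valid over $\omega_1$ with natural sum and product. See Appendix C. ∎

In cases (b)–(d), a termination tool never has to consider the choice rules. For meta-variables of higher order, polynomial constraints can be checked directly over $\omega_1$, using (c).

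**Example 17.** Let $\mathcal R$ extend the module of Ex. 6. Two pairs of the module lie on cycles:

$$
\begin{aligned}
\mathsf{filter}^\sharp\ F\ (\mathsf{cons}\ X\ H)&\Rrightarrow\mathsf{filter}^\sharp\ F\ (H\ \mathsf u)\\
\mathsf{sieve}^\sharp\ G\ (\mathsf{cons}\ X\ H)&\Rrightarrow\mathsf{sieve}^\sharp\ G\ (\mathsf{filter}\ (G\ X)\ (H\ \mathsf u))
\end{aligned}
$$

Because of $H\ \mathsf u$, the processor of [9] makes all of $\mathcal R$ usable. For us, only the rules for $\mathsf{filter}$ and $\mathsf{keep}$ are usable.

Interpret the constants as $0$, and let $\mathsf{cons}(x,h)=h(0)+1$ and $\mathsf{keep}(b,x,l)=l+1$. Let $\mathsf{filter}$, $\mathsf{filter}^\sharp$ and $\mathsf{sieve}^\sharp$ return their second argument. The usable rules decrease weakly, and both pairs become $H(0)+1>H(0)$. The decrease depends on $H\ \mathsf u$, so this subterm could not have been filtered away.

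By Thms. 14 and 16, the symbols of the module are computable in $\mathcal R$. Taking for $\mathcal R$ the union of the module with $\mathcal G_\Omega(\Gamma)$, Lemma 8 shows that the module is $\mathcal G$-terminating. Hence it is universally computable.

## 6 Limits of the method

Our examples use the following observation. Suppose a system has a symbol $\mathsf f$ with a single rule $\mathsf f\ \vec\ell\Rightarrow\mathsf f\ \vec r$, which satisfies (C6) and has no $\mathsf f$ in $\vec r$. Suppose all other symbols are computable. If $\mathsf f$ is not computable, then Lemma 3 gives an infinite sequence of root steps, interleaved with steps in the arguments. So the system terminates if some weakly monotone algebra orients all rules weakly and $\mathsf f^\sharp\ \vec\ell\Rrightarrow\mathsf f^\sharp\ \vec r$ strictly.

Below, $\mathsf f$ has an output sort of its own and no accessible positions, and is interpreted as $0$. The constructors $\mathsf s,\mathsf c:\mathsf{nat}\to\mathsf{nat}$ have an accessible argument. We also use the module

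$$\mathcal H=\{\ \mathsf h\ 0\Rightarrow\mathsf s\ (\mathsf s\ 0),\quad\mathsf h\ (\mathsf c\ X)\Rightarrow\mathsf s\ (\mathsf h\ X)\ \},$$

which is universally computable by Lemma 3 and induction on height.

**Example 18 ($\mathcal C_\varepsilon$ does not suffice).** Let $\mathcal U$ consist of

$$\mathsf{pred}\ (\mathsf s\ X)\Rightarrow X,\qquad\mathsf f\ F\ X\ (\mathsf s\ Y)\Rightarrow\mathsf f\ (\lambda x.\mathsf{pred}\ (F\ x))\ (\mathsf c\ X)\ (\mathsf{pred}\ (F\ X)).$$

Over $\mathbb N$, let $\mathsf s(x)=x+1$, $\mathsf c(x)=x$, $\mathsf{pred}(x)=\max(x-1,0)$, $\mathsf{or}=\max$ and $\mathsf f^\sharp(F,x,y)=\max(F(x),y)$. The pair for $\mathsf f$ decreases strictly, since $\max(F(x),y+1)>\max(F(x)-1,0)$. So $\mathcal U\cup\mathcal C_\varepsilon$ terminates, with $\mathcal C_\varepsilon$ taken at every sort. So does $\mathcal H\cup\mathcal C_\varepsilon$.

Now put $F_0=\mathsf h$ and $F_{n+1}=\lambda x.\mathsf{pred}\ (F_n\ x)$. Then $F_n\ (\mathsf c^n\ 0)\Rightarrow^*\mathsf s\ (\mathsf s\ 0)$, and hence

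$$\mathsf f\ F_n\ (\mathsf c^n\ 0)\ (\mathsf s\ 0)\Rightarrow^+\mathsf f\ F_{n+1}\ (\mathsf c^{n+1}\ 0)\ (\mathsf s\ 0).$$

Thus $\mathcal U\cup\mathcal H$ is non-terminating, although the two modules are finite, orthogonal and share only constructors. The example also shows that Thm. 16(d) fails for arbitrary weakly monotone algebras over $\mathbb N$.

No other finite test can replace $\mathcal G$ in Thm. 9.

**Theorem 19.** *$\mathcal G$-termination of finite strictly positive modules is $\Pi^1_1$-hard, even for orthogonal second-order constructor systems. Hence no algorithm assigns to each such module $\mathcal U$ a finite AFSM that terminates exactly when $\mathcal U$ is universally computable.*

*Proof (sketch).* A function argument can supply the guesses of a counter machine that searches for an infinite branch in a tree. See Appendix D. ∎

Finally, both restrictions on left-hand sides are needed.

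**Example 20.** In both cases below, we use an algebra over $\omega_1$. It extends to the choice rules as in the proof of Thm. 16(c), and to the probing rules by interpreting $\mathsf p$ as $0$. The fresh symbols are computable by Lemma 8. So the observation above yields $\mathcal G$-termination.

*Matching under a binder.* The rule $\mathsf f\ (\lambda x.\mathsf s\ F\langle x\rangle)\Rightarrow\mathsf f\ (\lambda x.F\langle\mathsf c\ x\rangle)$ is $\mathcal G$-terminating: take $\mathsf s(x)=x+1$, $\mathsf c(x)=x$ and $\mathsf f^\sharp(F)=F(0)$. Together with $\mathcal H$ it loops:

$$\mathsf f\ (\lambda x.\mathsf s\ (\mathsf h\ x))\Rightarrow\mathsf f\ (\lambda x.\mathsf h\ (\mathsf c\ x))\Rightarrow\mathsf f\ (\lambda x.\mathsf s\ (\mathsf h\ x)).$$

*Repeated meta-variables.* Let $\mathsf d:(\mathsf o\to\mathsf o)\to\mathsf o\to\mathsf o$ with $\mathit{Acc}(\mathsf d)=\{2\}$. The rule $\mathsf f\ F\ (\mathsf d\ F\ X)\Rightarrow\mathsf f\ F\ (F\ X)$ is $\mathcal G$-terminating: take $\mathsf d(F,x)=F(x)+1$ and $\mathsf f^\sharp(F,y)=y$. The module $\{\mathsf k\ X\Rightarrow\mathsf d\ \mathsf k\ X\}$ is universally computable by (C4). Their union loops:

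$$\mathsf f\ \mathsf k\ (\mathsf d\ \mathsf k\ x)\Rightarrow\mathsf f\ \mathsf k\ (\mathsf k\ x)\Rightarrow\mathsf f\ \mathsf k\ (\mathsf d\ \mathsf k\ x).$$

## 7 Conclusions and Future Work

We have shown that, for termination, the unknown surroundings of an algebraic module can be replaced by one generic system. This gives a modularity theorem, an exact characterisation of universal computability, and a usable rules processor that tolerates calls to function arguments.

*Future work.* The processor should be implemented and evaluated. By Ex. 20, rules that match under binders need a richer generic system, which we have not found. It is also open whether Thm. 9 has an analogue for data types that are positive but not strictly positive.

## References

1. T. Aoto, T. Yamada. Argument filterings and usable rules for simply typed dependency pairs. FroCoS 2009.
2. C. Appel, V. van Oostrom, J. G. Simonsen. Higher-order (non-)modularity. RTA 2010.
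3. K. R. Apt, G. D. Plotkin. Countable nondeterminism and random assignment. J. ACM 33(4), 1986.
4. T. Arts, J. Giesl. Termination of term rewriting using dependency pairs. TCS 236, 2000.
5. F. Blanqui, J.-P. Jouannaud, M. Okada. Inductive-data-type systems. TCS 272, 2002.
6. F. Blanqui, J.-P. Jouannaud, A. Rubio. The computability path ordering. LMCS 11(4), 2015.
7. C. Fuhs, L. Guo, C. Kop. An innermost DP framework for constrained higher-order rewriting. FSCD 2025.
8. C. Fuhs, C. Kop. Polynomial interpretations for higher-order rewriting. RTA 2012.
9. C. Fuhs, C. Kop. A static higher-order dependency pair framework. ESOP 2019. Extended version: arXiv:1902.06733.
10. J. Giesl, R. Thiemann, P. Schneider-Kamp, S. Falke. Mechanizing and improving dependency pairs. JAR 37(3), 2006.
11. B. Gramlich. Generalized sufficient conditions for modular termination of rewriting. AAECC 5, 1994.
12. L. Guo, K. Hagens, C. Kop, D. Vale. Higher-order constrained dependency pairs for (universal) computability. MFCS 2024.
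13. M. Hamana. Modular termination for second-order computation rules and application to algebraic effect handlers. LMCS 18(2), 2022.
14. N. Hirokawa, A. Middeldorp. Tyrolean termination tool: techniques and features. Inf. Comput. 205(4), 2007.
15. J.-P. Jouannaud, M. Okada. A computation model for executable higher-order algebraic specification languages. LICS 1991.
16. C. Kop. Cutting a proof into bite-sized chunks: incrementally proving termination in higher-order term rewriting. FSCD 2022.
17. C. Kop, F. van Raamsdonk. Dynamic dependency pairs for algebraic functional systems. LMCS 8(2), 2012.
18. E. Ohlebusch. On the modularity of termination of term rewriting systems. TCS 136, 1994.
19. J. van de Pol. Termination of Higher-order Rewrite Systems. PhD thesis, Utrecht University, 1996.
20. H. Rogers. Theory of Recursive Functions and Effective Computability. McGraw-Hill, 1967.
21. S. Suzuki, K. Kusakari, F. Blanqui. Argument filterings and usable rules in higher-order rewrite systems. IPSJ Trans. Programming 4(2), 2011.
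22. Y. Toyama. Counterexamples to termination for the direct sum of term rewriting systems. IPL 25, 1987.
23. X. Urbain. Modular and incremental automated termination proofs. JAR 32, 2004.

# Appendix

## A The simulation

This appendix contains the argument shared by Thms. 9 and 15. We first show that matching can always be done lazily.

**Lemma 21.** *Let $s$ be a terminating term of any AFSM.*

- *(a) If $s$ has base type and $s\Rightarrow^*\mathsf f\ \vec t$, then $s\rightarrowtail^*\mathsf f\ \vec s$ with $s_i\Rightarrow^*t_i$ for all $i$.*
- *(b) If $\ell$ is an algebraic pattern and $s\Rightarrow^*\ell\gamma$, then $s\Downarrow(\ell,\gamma')$ for some $\gamma'$ with $\gamma'(Z)\Rightarrow^*\gamma(Z)$ for all $Z$ in $\ell$.*

*Proof.* We use induction on $s$ with $\Rightarrow\cup\rhd$, proving (a) before (b).

(a) The head of $s$ cannot be a variable. If it is an abstraction, contract the head redex and use the induction hypothesis.

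Otherwise $s=\mathsf h\ \vec s$. If some rule for $\mathsf h$ is not algebraic, the given reduction is empty or a single lazy step. So assume all rules for $\mathsf h$ are algebraic. If the reduction has no root step, we are done.

Otherwise let its first root step use $\mathsf h\ \vec\ell\Rightarrow r$, with $s_i\Rightarrow^*\ell_i\gamma$ and $r\gamma\Rightarrow^*\mathsf f\ \vec t$. Apply (b) to each $s_i$. By linearity, the resulting substitutions combine into one $\gamma'$. Then $s\rightarrowtail r\gamma'\Rightarrow^*r\gamma$, and the induction hypothesis applies to $r\gamma'$.

(b) If $\ell=Z$, take $\gamma'(Z)=s$. If $\ell=\mathsf f\ \vec\ell$, then (a) gives $s\rightarrowtail^*\mathsf f\ \vec s$ with $s_i\Rightarrow^*\ell_i\gamma$. Apply the induction hypothesis to each $s_i$ and combine the substitutions. ∎

For the rest of this appendix, fix the following data:

- an AFSM $\mathcal R$, and a countable ordinal $\Omega$ above all heights in $\mathcal R$;
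- a set $\Sigma$ of symbols whose rules $\mathcal U\subseteq\mathcal R$ are algebraic and have only symbols of $\Sigma$ in their right-hand sides;
- a signature $\Gamma$ containing the symbols in arguments of left-hand sides of $\mathcal U$;
- an AFSM $\mathcal T\supseteq\mathcal U\cup\mathcal C_\Omega(\Gamma)$.

Computability, heights and lazy steps always refer to $\mathcal R$.

**Definition 22 (Frames).** For each computable term $t:\sigma$, let the *box* $[t]$ be a new meta-variable of type $\sigma$ and arity $0$. A *frame* is a meta-term over $\Sigma$ whose meta-variables are boxes. It may have free variables.

For a frame $M$, the term $M^\downarrow$ is obtained by substituting $t$ for each $[t]$. The term $M^\uparrow$ is obtained by substituting $\hat{\mathsf g}^{\|t\|}$ for each $[t]$.

These substitutions avoid capture. So, with bound variables chosen fresh, both commute with the contraction of a $\beta$-redex of $M$.

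We say that $M$ *fits* an algebraic pattern $\ell$ *via* $\theta$ if $\theta$ maps the accessible meta-variables of $\ell$ to frames, and there are $\gamma,\delta$ such that

$$M^\downarrow\Rightarrow^*_{\mathcal R}\ell\gamma,\qquad M^\uparrow\Rightarrow^*_{\mathcal T}\ell\delta,$$

where $\gamma(Z)=\theta(Z)^\downarrow$ and $\delta(Z)=\theta(Z)^\uparrow$ for all accessible $Z$.

If $\mathsf f\ \vec\ell\Rightarrow r$ is in $\mathcal U$ and each $M_i$ fits $\ell_i$ via $\theta$, then $r\theta$ is a frame and $(\mathsf f\ \vec M)^\uparrow\Rightarrow^+_{\mathcal T}(r\theta)^\uparrow$.

**Definition 23.** A set $\mathcal K$ of frames is *admissible* if it contains all boxes and every base-type $M\in\mathcal K$ satisfies the following.

- **(K1)** If $M=\mathsf f\ \vec M$, then all $M_i\in\mathcal K$.
- **(K2)** If $M=(\lambda x.M_0)\ N\ \vec L$, then $M_0[x:=N]\ \vec L\in\mathcal K$.
- **(K3)** If $M=\mathsf f\ \vec M$, the rule $\mathsf f\ \vec\ell\Rightarrow r$ is in $\mathcal U$, and each $M_i$ fits $\ell_i$ via a map $\theta$ into $\mathcal K$, then $r\theta\in\mathcal K$.
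- **(K4)** If $M=[t]\ \vec M$, then all $M_i^\downarrow$ are computable.

**Lemma 24 (Simulation).** *Let $\mathcal K$ be admissible and $M\in\mathcal K$.*

- *(a) If $M$ has base type and $M^\downarrow\rightarrowtail^*s$, then $M^\uparrow\Rightarrow^*_{\mathcal T}N^\uparrow$ for some $N\in\mathcal K$. Moreover, either $N$ is a box with $N^\downarrow\Rightarrow^*_{\mathcal R}s$, or $N^\downarrow=s$ and the head of $N$ is not a box.*
- *(b) If $M^\downarrow\Downarrow(\ell,\gamma)$ with $\ell$ over $\Gamma$, then $M$ fits $\ell$ via a map $\theta$ into $\mathcal K$ such that $\theta(Z)^\downarrow=\gamma(Z)$ for all accessible $Z$.*

*Proof.* We use simultaneous induction on the given derivations.

(a) Suppose $M=[t]\ \vec M$. Then $M^\downarrow$ is computable by (K4), and we take $N=[M^\downarrow]$. If there are no arguments, then $N=M$. Otherwise $\|M^\downarrow\|<\|t\|$, so $\beta$-steps and rule (1) give $M^\uparrow\Rightarrow^+_{\mathcal T}N^\uparrow$.

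Suppose the head of $M$ is not a box. If the lazy sequence is empty, take $N=M$. Otherwise we find $M'\in\mathcal K$ such that $M^\uparrow\Rightarrow^+_{\mathcal T}M'^\uparrow$ and $M'^\downarrow$ is the result of the first lazy step. The induction hypothesis for the remaining steps then completes the proof.

- If the first step is a $\beta$-step, (K2) provides $M'$.
- Otherwise $M=\mathsf f\ \vec M$ with $\mathsf f\in\Sigma$. All rules for $\mathsf f$ are algebraic, so the step uses some $\mathsf f\ \vec\ell\Rightarrow r$ in $\mathcal U$ with $M_i^\downarrow\Downarrow(\ell_i,\gamma)$. By (K1) and (b), each $M_i$ fits $\ell_i$. By linearity, the maps combine into one $\theta$. Take $M'=r\theta$, which is in $\mathcal K$ by (K3) and satisfies $M'^\downarrow=r\gamma$.

(b) We already know $M^\downarrow\Rightarrow^*_{\mathcal R}\ell\gamma$. If $\ell=Z$, take $\theta(Z)=M$. Otherwise $\ell=\mathsf f\ \vec\ell$, and $M^\downarrow\rightarrowtail^*\mathsf f\ \vec s$ with $s_i\Downarrow(\ell_i,\gamma)$. Let $N$ be given by (a).

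- If $N=[t]$, then $t\Rightarrow^*_{\mathcal R}\ell\gamma$. So for accessible $Z$, the term $\gamma(Z)$ is computable and $\|\gamma(Z)\|<\|t\|$. Put $\theta(Z)=[\gamma(Z)]$. Rule (2) gives the required step from $N^\uparrow$.
- Otherwise $N=\mathsf f\ \vec N$ with $N_i^\downarrow=s_i$, and $N_i\in\mathcal K$ by (K1). Apply the induction hypothesis to each $N_i$, combine the maps, and restrict to the meta-variables accessible in $\ell$. ∎

## B Modularity

**Proof of Lemma 8.** The symbols $\bot$ are constructors, so they are computable. By (C1) and (C3), $\hat{\mathsf g}^\alpha_\sigma$ is computable iff $\mathsf g^\alpha_\sigma$ is.

Call a sort $\kappa$ *done* if all $\mathsf p_{\kappa,\iota}$ and all $\mathsf g^\alpha_\kappa$ are computable. We first show:

> $(*)$ Let $\sigma=\sigma_1\to\dots\to\sigma_n\to\iota$ with $n\ge1$. If all sorts in $\sigma_1,\dots,\sigma_n$ are done and $\mathsf g^\beta_\iota$ is computable for all $\beta<\alpha$, then $\mathsf g^\alpha_\sigma$ is computable.

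We use induction on $\sigma$ and Lemma 3. The results of rule (1) are computable by assumption. In rule (3), each $\hat{\mathsf g}^{\beta_j}$ has a smaller type, all of whose sorts are done. So it is computable, directly or by the induction hypothesis. The output sort of $\sigma_i$ is done, so $\mathsf p$ is computable as well. This proves $(*)$.

Now consider an equivalence class of sorts, and assume that all strictly lower sorts are done. By $(*)$, every $\hat{\mathsf g}^\beta_\tau$ with $\tau$ built from lower sorts is computable.

*The symbols $\mathsf p$.* Let $t$ be computable, with sort in the class. We show that $\mathsf p\ t$ is computable by induction on $\|t\|$, using Lemma 3. Rule (4) yields $\mathsf p\ (s_i\ \hat{\mathsf g}^{\beta_1}\cdots\hat{\mathsf g}^{\beta_k})$, where $t\Rightarrow^*\mathsf f\ \vec s$ and $i\in\mathit{Acc}(\mathsf f)$. By strict positivity, the $\hat{\mathsf g}^{\beta_j}$ have types over lower sorts. So the new argument of $\mathsf p$ is computable and has height below $\|t\|$. Its sort is either done or in the class, so the result is computable.

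*The symbols $\mathsf g^\alpha_\kappa$, for $\kappa$ in the class.* We use induction on $\alpha$ and Lemma 3. Rule (1) is immediate. In rule (2), an accessible $Z$ has a type $\vec\tau\to\kappa'$, where $\kappa\ge\kappa'$ and $\vec\tau$ is built from lower sorts. Since $\beta_Z<\alpha$, the induction hypothesis and $(*)$ show that $\delta(Z)$ is computable. The symbols of $\Gamma$ are computable, so $\ell\delta$ is too.

Hence all sorts are done, and $(*)$ covers the remaining symbols. ∎

**Proof of Theorem 9.** Let $(\Sigma,\mathcal U)$ be universally computable. Then $\mathcal U\cup\mathcal G_\Omega(\Gamma)$ is an extension, so the symbols of $\Sigma$ are computable in it. By Lemma 8, so are the fresh symbols. Hence this system terminates.

Conversely, let the module be $\mathcal G$-terminating, and let $\mathcal R$ be an extension. Choose $\Omega$ above all heights in $\mathcal R$, and put $\mathcal T=\mathcal U\cup\mathcal G_\Omega(\Gamma)$. As $\mathcal T$ terminates, the relation ${\gg}=({\Rightarrow_{\mathcal T}}\cup{\rhd})^+$ is well-founded. By induction on terms $b$ with $\gg$, we prove for all frames $M$:

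- **(A)** If $b=M^\uparrow$, then $M^\downarrow$ terminates in $\mathcal R$.
- **(B)** If $b=\mathsf p\ M^\uparrow$, then $M^\downarrow$ is computable.

This suffices. For $\mathsf f\in\Sigma$ and computable $\vec t$ with $\mathsf f\ \vec t$ of base type, apply (B) to $M=\mathsf f\ [t_1]\cdots[t_n]$.

Fix $b$. Let $\mathcal K$ consist of all boxes and all frames $N$ with $b=N^\uparrow$ or $b\gg N^\uparrow$. Conditions (K1)–(K3) hold by construction.

We prove (K4) for frames $N=[t]\ N_1\cdots N_k\in\mathcal K$ of *any* type. Let $1\le i\le k$, and let $\vec u$ be computable terms such that $N_i^\downarrow\ \vec u$ has base type. The term $N^\uparrow$ $\beta$-reduces to $\lambda\vec y.\mathsf g^{\|t\|}\ N_1^\uparrow\cdots N_k^\uparrow\ \vec y$. Passing to the body and applying rule (3) gives

$$b\gg\mathsf p\ (N_i\ [u_1]\cdots[u_m])^\uparrow .$$

By (B), $N_i^\downarrow\ \vec u$ is computable. As $\vec u$ was arbitrary, $N_i^\downarrow$ is computable. Thus $\mathcal K$ is admissible.

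*Proof of (A).* We have $M\in\mathcal K$ and distinguish four cases.

1. $M=\lambda x.M_0$ or $M=x\ \vec M$. The body, or each argument, terminates by the induction hypothesis.
2. $M=[t]\ \vec M$. We have just shown that all $M_i^\downarrow$ are computable. So $M^\downarrow$ is computable, and it terminates.
3. $M=(\lambda x.M_0)\ N\ \vec L$. Both $N^\downarrow$ and $(M_0[x:=N]\ \vec L)^\downarrow$ terminate by the induction hypothesis. Hence $M^\downarrow$ terminates.
4. $M=\mathsf f\ \vec M$. All $M_i^\downarrow$ terminate by the induction hypothesis. So an infinite reduction from $M^\downarrow$ requires that $M$ has base type, and that some rule $\mathsf f\ \vec\ell\Rightarrow r$ in $\mathcal U$ has $M_i^\downarrow\Rightarrow^*\ell_i\gamma$ with $r\gamma$ non-terminating. By Lemma 21(b), we may assume $M_i^\downarrow\Downarrow(\ell_i,\gamma)$. Lemma 24(b) gives $\theta$ with $b\gg(r\theta)^\uparrow$ and $(r\theta)^\downarrow=r\gamma$. This contradicts the induction hypothesis.

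*Proof of (B).* We have $b\rhd M^\uparrow$, so $M\in\mathcal K$ and $M^\downarrow$ terminates by (A). Suppose $M^\downarrow\Rightarrow^*\mathsf f\ \vec t$ and $i\in\mathit{Acc}(\mathsf f)$. By (C4), it remains to show that $t_i$ is computable.

Lemma 21(a) gives $M^\downarrow\rightarrowtail^*\mathsf f\ \vec s$ with $s_i\Rightarrow^*t_i$. Let $N$ be given by Lemma 24(a).

If $N$ is a box, then $\mathsf f\ \vec t$ is a reduct of a computable term, so $t_i$ is computable.

Otherwise $N=\mathsf f\ \vec N$ with $N_i^\downarrow=s_i$. Then $\mathsf f\in\Sigma$, and $\mathsf f\in\Gamma$ because it has an accessible position. For all computable $\vec u$ such that $s_i\ \vec u$ has base type, rule (4) gives

$$b\Rightarrow^*_{\mathcal T}\mathsf p\ (\mathsf f\ \vec N)^\uparrow\Rightarrow_{\mathcal T}\mathsf p\ (N_i\ [u_1]\cdots[u_m])^\uparrow .$$

By the induction hypothesis, $s_i\ \vec u$ is computable. Hence $s_i$ and its reduct $t_i$ are computable. ∎

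## C Usable rules

We work under the assumptions of § 5.

**Lemma 25.**

- *(a) Let $\gamma$ map $\mathit{FMV}(u)$ to computable terms. If all $\gamma$-instances of candidates of $u$ are computable, then so are all $\gamma$-instances of $u$.*
- *(b) Grounded calls are computable. If $\mathsf f\ \vec s$ is grounded, $\mathsf f\ \vec\ell\Rightarrow r$ is a rule and $s_i\Rightarrow^*\ell_i\gamma$ for all $i$, then $r$ is safe for $\gamma$.*

*Proof.* (a) We use induction on $u=a\ u_1\cdots u_k$, where $a$ is not an application. If $a$ is a defined symbol, the claim follows from the assumption and (C1).

Otherwise, the instances of the $u_i$ are computable by the induction hypothesis, so it suffices to consider $a$. Variables and constructors are immediate. For an abstraction, use the induction hypothesis and (C3). An instance of $Z\langle\vec v\rangle$ is a $\beta$-reduct of $\gamma(Z)$ applied to instances of $\vec v$, so it is computable too.

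(b) We use induction on grounded calls along the successor relation. By (C6), $\gamma$ maps $\mathit{FMV}(r)$ to computable terms.

We claim that every $\gamma$-instance of a candidate $c$ of $r$ is a successor of $\mathsf f\ \vec s$. Argue from the innermost candidates outwards. The instances of candidates inside $c$ are successors, so they are computable by the induction hypothesis. By (a), the instances of the arguments of $c$ are computable. So the instances of $c$ are calls, and hence successors.

All these successors are grounded, so $r$ is safe for $\gamma$. They are also computable, so $r\gamma$ is computable by (a). Lemma 3 shows that $\mathsf f\ \vec s$ is computable. ∎

In particular, if $u$ is safe for $\gamma$, then all its $\gamma$-instances are computable.

**Proof of Theorem 14.** If $\mathsf f$ is not computable, then it is defined, and some call $\mathsf f\ \vec s$ is not computable. By Lemma 25(b), this call is not grounded. We show how to take one step from any call that is not grounded.

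Such a call $\mathsf f\ \vec s$ has a successor that is not grounded. So there are a rule $\mathsf f\ \vec\ell\Rightarrow r$ and a substitution $\gamma$ with $s_i\Rightarrow^*\ell_i\gamma$, such that $r$ is not safe for $\gamma$.

If the rule is algebraic, use Lemma 21(b) to replace $\gamma$ by some $\gamma'$ that matches lazily and reduces to $\gamma$. Then $r$ is not safe for $\gamma'$ either. Indeed, reducing the arguments of a grounded call gives a grounded call, so safety for $\gamma'$ would imply safety for $\gamma$.

By (C6), the substitution is computable on $\mathit{FMV}(r)$. So some candidate of $r$ has an instance that is not a grounded call. Choose an innermost such candidate $c$, and such an instance. Extend the substitution to the fresh meta-variables of the corresponding pair according to this instance.

By the choice of $c$, the arguments of the right-hand side of the pair are safe for the extended substitution. Their instances are therefore computable. So the chosen instance is a call that is not grounded, and we can repeat the step. The resulting chain is infinite and hereditary. ∎

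We now use frames, with $\Sigma$, $\mathcal U$ and $\Gamma$ as in § 5.2 and $\mathcal T=\mathcal U\cup\mathcal C_\Omega(\Gamma)$. A frame is *safe* if it is safe for the substitution $[t]\mapsto t$. Let $\mathcal K$ be the set of closed safe frames.

**Lemma 26.**

- *(a) Let $u$ be a closed meta-term over $\Sigma$ that is safe for $\gamma$ and whose meta-variables have arity $0$. If $\theta$ maps each $Z\in\mathit{FMV}(u)$ into $\mathcal K$ with $\theta(Z)^\downarrow=\gamma(Z)$, then $u\theta\in\mathcal K$.*
- *(b) $\mathcal K$ is admissible.*

*Proof.* (a) Consider an occurrence of a defined symbol $\mathsf h$ in $u\theta$. If it comes from $u$, its candidate has the same instances as the corresponding candidate of $u$.

If it comes from some $\theta(Z)$, its candidate is a candidate of $\theta(Z)$, with one exception. We may have $\theta(Z)=\mathsf h\ \vec N$ while $Z$ is applied to further arguments $\vec v$ in $u$. The $\gamma$-instances of $\vec v$ are computable by Lemma 25. So each instance of the new candidate is an instance of the candidate $\mathsf h\ \vec N\ \vec y$ of $\theta(Z)$.

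In all cases, the instances are grounded calls.

(b) Boxes are safe. Arguments of closed safe frames are closed and safe, which gives (K1). Together with Lemma 25, it also gives (K4).

For (K2), let $(\lambda x.M_0)\ N\ \vec L\in\mathcal K$. Then $N^\downarrow$ is computable. So for a fresh $Z$, the meta-term $M_0[x:=Z]$ is safe when $Z$ is mapped to $N^\downarrow$ and each box to its content. By (a), $M_0[x:=N]\in\mathcal K$. Now apply (a) to $Z_0\ Z_1\cdots Z_n$, which has no candidates, to obtain $M_0[x:=N]\ \vec L\in\mathcal K$.

For (K3), the frame $\mathsf f\ \vec M$ is one of its own candidates, so $(\mathsf f\ \vec M)^\downarrow$ is a grounded call. Fitting provides $\gamma$ with $M_i^\downarrow\Rightarrow^*\ell_i\gamma$ and $\gamma(Z)=\theta(Z)^\downarrow$ on $\mathit{FMV}(r)$. By Lemma 25(b), $r$ is safe for $\gamma$. So $r\theta\in\mathcal K$ by (a). ∎

**Proof of Theorem 15.** Let the chain consist of pairs $\ell_i\Rrightarrow p_i$ and substitutions $\gamma_i$. We construct maps $\theta_i:\mathit{FMV}(p_i)\to\mathcal K$ and substitutions $\delta_i$ such that

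$$\theta_i(Z)^\downarrow=\gamma_i(Z)\quad\text{and}\quad\theta_i(Z)^\uparrow=\delta_i(Z)\qquad\text{for all }Z\in\mathit{FMV}(p_i).$$

For $i=0$, put $\theta_0(Z)=[\gamma_0(Z)]$. This is a box, since $\gamma_0(Z)$ is computable by safety. On the remaining meta-variables of $\ell_0$, let $\delta_0$ be $\bot$.

Suppose $\theta_i$ is given. Let $u$ be an argument of $p_i$, and let $\ell$ be the corresponding argument of $\ell_{i+1}$. By Lemma 26(a), $u\theta_i\in\mathcal K$. As the chain is hereditary,

$$(u\theta_i)^\downarrow=u\gamma_i\Downarrow(\ell,\gamma_{i+1}).$$

By Lemma 24(b), $u\theta_i$ fits $\ell$. This defines $\delta_{i+1}$ on $\mathit{FMV}(\ell)$, with $u\delta_i\Rightarrow^*_{\mathcal T}\ell\delta_{i+1}$. It also defines $\theta_{i+1}$ on the accessible meta-variables of $\ell$, with the required properties. By linearity, these definitions combine over all arguments.

Every other meta-variable $Z$ of $p_{i+1}$ is fresh. For these, put $\theta_{i+1}(Z)=[\gamma_{i+1}(Z)]$ and $\delta_{i+1}(Z)=\theta_{i+1}(Z)^\uparrow$. The same pairs, with the substitutions $\delta_i$, form a $(\mathcal P,\mathcal T)$-chain. ∎

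**Proof of Theorem 16.** Take the chain and the ordinal $\Omega$ given by Thm. 15.

*(a)* We have $p_i\delta_i\succsim\ell_{i+1}\delta_{i+1}$ for all $i$. Each pair gives a step in $\succ$ or $\succcurlyeq$. By compatibility and well-foundedness, pairs of $\mathcal P_1$ occur only finitely often.

In the other cases, we construct a triple that satisfies the same constraints and orients $\mathcal C_\Omega(\Gamma)$.

*(b)* Give each $\mathsf g^\alpha_\sigma$ its full arity. Extend the precedence by putting these symbols above all others, ordered by $\alpha$. The precedence remains well-founded, and all existing comparisons remain derivable.

The right-hand side of a choice rule for $\mathsf g^\alpha$ is a closed term of the same type as the left-hand side. It is built from smaller symbols by application and abstraction, and this remains true after filtering the old symbols. The CPO clauses $(\mathcal F_b{>})$, $(\mathcal F_b@)$, $(\mathcal F_b\lambda)$ and $(\mathcal F_b\mathcal X)$ of [6, § 5.1] handle smaller symbols, applications, abstractions and bound variables respectively. By induction on the right-hand side, they orient the rule.

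*(c)* Interpret $\bot$ as the constant $0$. By recursion on $\alpha$, interpret every $\mathsf g^\alpha_\sigma$ as the constant function with value $\xi_\alpha$. Here $\xi_\alpha$ is the supremum of the values of all right-hand sides of choice rules with index $\alpha$.

These right-hand sides are closed and contain $\mathsf g^\beta$ only for $\beta<\alpha$. There are countably many of them, so $\xi_\alpha<\omega_1$. All choice rules are oriented weakly.

*(d)* Read the interpretation over $\omega_1$, with natural (Hessenberg) sum and product. This is a weakly monotone algebra. By (c), it suffices to show that each constraint valid over $\mathbb N$ remains valid.

By the assumption on meta-variables, both sides of a constraint normalise to $\lambda$-free expressions. These are built from numbers, $+$, $\cdot$, base-type variables and applications $F(e_1,\dots,e_k)$. Suppose the constraint fails under some valuation in $\omega_1$. Let $A$ be the finite set of values of its subexpressions.

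Write the elements of $A$, and their exponents, in Cantor normal form. Each element becomes a polynomial with natural coefficients in finitely many ordinals $\omega^{\omega^{\zeta_1}}<\dots<\omega^{\omega^{\zeta_m}}$. Natural sum and product are the usual operations on such polynomials, and the ordering is lexicographic.

Let $B\ge2$ exceed all coefficients and exponents in these polynomials. Substituting $B^{B^j}$ for the $j$-th generator gives a semiring homomorphism $h$ into $\mathbb N$. Comparing base-$B$ expansions shows that $h$ is strictly increasing on $A$.

Now define a valuation in $\mathbb N$. Replace each base-type value $a$ by $h(a)$, and each function $F$ by

$$F'(\vec n)=\max\{\,h(F(\vec a))\mid F\text{ is evaluated at }\vec a\text{ in the constraint, and }h(\vec a)\le\vec n\,\},$$

where $\max\emptyset=0$ and tuples are compared pointwise. The function $F'$ is weakly monotone. Since $F$ is weakly monotone and $h$ reflects the ordering on $A$, we have $F'(h(\vec a))=h(F(\vec a))$ at the relevant tuples.

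So each subexpression with value $a$ now has value $h(a)$. The constraint therefore fails over $\mathbb N$, a contradiction. ∎

## D Hardness

**Proof of Theorem 19.** Deciding whether a primitive recursive tree of finite sequences of numbers has no infinite branch is $\Pi^1_1$-complete [20, Ch. 16].

Given such a tree, construct a counter machine with three kinds of instruction: increment, test-and-decrement, and *guess*, which assigns an arbitrary number to a counter. One counter holds a sequence $w$, under a bijective primitive recursive coding. The main loop guesses $n$, replaces $w$ by $wn$, and halts if $wn$ is not in the tree.

Implement the deterministic part with bounded loops, clearing auxiliary counters before use. Each bounded loop counts down a counter that its body does not change. So this part exits from every configuration. Hence the machine has an infinite run from some configuration iff the tree has an infinite branch.

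For each state, take a symbol $\mathsf q:(\mathsf{nat}\to\mathsf{nat})\to\mathsf{nat}\to\dots\to\mathsf{nat}\to\mathsf{out}$ without accessible positions. Translate the instructions as follows, showing only the affected counter:

$$
\begin{aligned}
&\text{increment:}&\mathsf q\ F\cdots X\cdots&\Rightarrow\mathsf q'\ F\cdots(\mathsf s\ X)\cdots\\
&\text{test:}&\mathsf q\ F\cdots0\cdots&\Rightarrow\mathsf q'\ F\cdots0\cdots\\
&&\mathsf q\ F\cdots(\mathsf s\ X)\cdots&\Rightarrow\mathsf q''\ F\cdots X\cdots\\
&\text{guess:}&\mathsf q\ F\cdots X\cdots&\Rightarrow\mathsf q'\ F\cdots(F\ 0)\cdots
\end{aligned}
$$

This is a finite, strictly positive, orthogonal constructor system.

Suppose the machine has an infinite run. Since $\hat{\mathsf g}^1\ 0\Rightarrow^*\mathsf g^0_{\mathsf{nat}}\Rightarrow\mathsf s^n\ 0$ for every $n$, the run can be simulated with $F:=\hat{\mathsf g}^1$. So the module is not $\mathcal G$-terminating.

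Conversely, suppose the module is not $\mathcal G$-terminating. By Thm. 9, some $\mathsf q$ is not computable in some extension. Lemma 3 then gives an infinite sequence of root steps, interleaved with argument reductions, in which all arguments are computable.

Follow one counter from the start, or from a guess, until its next guess, if there is one. Its content always has the form $\mathsf s^m\ t$, where $m$ counts the increments not yet undone. The term $t$ arises from the initial content by reductions and by removals of $\mathsf s$ at the root. Each removal lowers the height, so there are only finitely many.

Assign to the counter the value $m$ plus the number of removals still to come. Increments and decrements change this value correctly. A zero test succeeds only when $m=0$ and $t=0$, in which case the value is $0$. So the sequence is an infinite run of the machine.

This proves hardness. Finally, a finite AFSM is finitely branching, so by König's lemma its termination is a $\Pi^0_2$ property. An algorithm as in the statement would, by Thm. 9, reduce a $\Pi^1_1$-hard set to a $\Pi^0_2$ set. This is impossible. ∎
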